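\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{\textstyle\bigwedge}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Grass}{\operatorname{Grass}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\MHM}{\operatorname{MHM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Homology of degeneracy loci and Brill--Noether varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in every degree the rational cohomology of the degeneracy loci of a transverse map of vector bundles $E\to F$ with $\Hom(E,F)$ ample, together with the graded pieces of its weight filtration. The loci may be singular. As an application we obtain a closed formula for the Betti numbers of all the Brill--Noether loci $W^r_d$ of a Petri general curve. The main tool is a resolution of the constant sheaf of an arbitrary degeneracy locus by direct images from Grassmannians of kernels. On the space of $m\times n$ matrices it recovers the formula of L\H{o}rincz and Raicu for the Borel--Moore homology of determinantal varieties.
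\end{abstract}

\maketitle

\section{Introduction}

The Euler characteristic and the intersection cohomology of a degeneracy locus can be studied through its standard small resolutions \cite{PP}, and Lefschetz theorems describe its ordinary cohomology in low degrees \cite{FL,Deb}. The other cohomology groups are harder to reach once the locus is singular. In their work on the homology of degeneracy loci, Pragacz and Ratajski \cite{PR} found Borel--Moore classes of odd degree already on the local models, the affine determinantal varieties. The homology of these models was computed by L\H{o}rincz and Raicu \cite{LR}. For a general curve, Felisetti and Fontanari \cite{FF} found the Betti numbers of the smooth varieties $G^r_d$, hence the intersection Betti numbers of $W^r_d$. As far as we know, the ordinary Betti numbers of the singular loci $W^r_d$ have not been determined in general. (For smooth determinantal links see \cite{Zach}, and for hyperelliptic curves see \cite{BD}.)

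In this paper we solve the global problem, for all transverse maps that satisfy the ampleness hypothesis of Fulton and Lazarsfeld. Our results are the following.
\begin{itemize}
\item We compute the cohomology of the degeneracy loci from an explicit complex of modules over the cohomology ring of the ambient variety.
\item We find the cohomology of this complex in closed form when the Chern classes of $F-E$ are multiples of powers of one ample class. This covers every $W^r_d$ of a Petri general curve, and every general linear section of a projective determinantal variety.
\item We construct a spectral sequence that converges to the compactly supported cohomology of any degeneracy locus, with no positivity or transversality assumption.
\end{itemize}
We do not treat symmetric or skew-symmetric maps, and we do not determine torsion or cup products.

We first fix notation. Varieties are complex and cohomology has rational coefficients. Let $\phi:E\to F$ be a map of vector bundles on $X$, of ranks $n$ and $m$. After transposing $\phi$ if needed, we assume that $\delta=m-n\geq0$. For $1\leq s\leq n$ we put
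\[
D^s=\{x\in X:\dim\ker\phi_x\geq s\},\qquad
G^s=\{(x,S):S\subseteq\ker\phi_x\}\subseteq\GG^s=\Grass(s,E).
\]
As a scheme, $G^s$ is the zero locus of $\mc S\to F$, where $\mc S$ is the tautological subbundle. We fix $1\leq k\leq n$ and study $D^k$, mostly under the following hypothesis.
\begin{quote}
$(*)$ $X$ is smooth, connected and projective of dimension $N$, the bundle $\Hom(E,F)$ is ample, and each scheme $G^s$ is empty or smooth of pure dimension $\rho_s=N-s(s+\delta)$.
\end{quote}
The last condition holds for a general $\phi$ if $\Hom(E,F)$ is globally generated. We record the answer in the polynomial
\[
\mc P(D^k)=\sum_{t,j}\dim\Gr^W_tH^{t+j}(D^k)\cdot q^tz^j,
\]
which becomes the Poincar\'e polynomial at $z=q$. With $b_i=\dim H^i(X)$, we let
\[
Q_a(q)=\sum_{i=0}^{2a}b_{\min(i,2a-i)}\,q^i\quad\text{for }0\leq a\leq N,\qquad Q_a=0\quad\text{for }a<0.
\]
A partition $\lambda$ has size $|\lambda|$ and $\ell(\lambda)$ nonzero parts. We write $\lambda\subseteq s\times(n-s)$ if $\ell(\lambda)\leq s$ and $\lambda_1\leq n-s$. The Gaussian binomial $\binom ab_{q^2}$ is zero if $a<b$. Finally, we set
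\begin{equation}\label{eq:nu}
\nu_s=(-1)^{\rho_s}\Big(\chi(G^s)-\sum_{\lambda\subseteq s\times(n-s)}Q_{\rho_s-2|\lambda|}(-1)\Big).
\end{equation}
The Euler characteristic $\chi(G^s)$ is a Chern number, given by Proposition~\ref{prop:euler}.

\begin{theorem}\label{thm:closed}
Assume $(*)$, and suppose that there is an ample class $\theta$ such that $c_i(F-E)\in\Q\cdot\theta^i$ for all $i$. Then
\begin{equation}\label{eq:main}
\mc P(D^k)=Q_{\rho_k}+\sum_{j=0}^{n-k}z^jq^{j(j+1)}\cdot R_{k+j,\,j},
\end{equation}
where
\begin{multline*}
R_{s,j}=\nu_s\,q^{\rho_s}\binom{s-1}{j}_{q^2}\\
+\sum_{\emptyset\neq\lambda\subseteq s\times(n-s)}q^{2|\lambda|}\binom{\ell(\lambda)-1}{j}_{q^2}
\Big(Q_{\rho_s-2|\lambda|}-Q_{\rho_s-2|\lambda|-\delta-1-2(s-\ell(\lambda))}\Big).
\end{multline*}
\end{theorem}

Each summand has nonnegative coefficients, so the formula involves no cancellation. For Brill--Noether loci, Serre duality reduces us to $d\leq g-1$, and all the ingredients become explicit.

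\begin{theorem}\label{thm:BN}
Let $C$ be a Petri general curve of genus $g$, and let $r\geq0$ and $0\leq d\leq g-1$. Then $\mc P(W^r_d(C))$ is given by \eqref{eq:main} with
\[
k=r+1,\qquad N=g,\qquad\delta=g-1-d,\qquad b_i=\binom{2g}{i},
\]
and with any $n\geq\max(g,k)$. In \eqref{eq:nu}, $\chi(G^s)$ is $g!$ times the coefficient of $\theta^g$ in $\sum_I\det(\kappa_{ij})_{i,j\in I}$, where $I$ runs over the $s$-element sets of nonnegative integers and
\[
\kappa_{ij}=\sum_{l\geq j+\delta+1}(-1)^{l-j-\delta-1}\binom{2l+i-j-1}{l-j-\delta-1}\frac{\theta^l}{l!}.
\]
\end{theorem}

\begin{example}
(a) For the theta divisor $W^0_{g-1}$ with $g=4,5,6$ we find $\nu_1=0$, $\chi(G^2)=2,-20,144$, and $\nu_2=1,12,99$. The Betti numbers are
\[
\begin{array}{ll}
g=4:&1,\ 8,\ 28,\ 65,\ 29,\ 8,\ 1;\\
g=5:&1,\ 10,\ 45,\ 120,\ 267,\ 130,\ 46,\ 10,\ 1;\\
g=6:&1,\ 12,\ 66,\ 220,\ 495,\ 1111,\ 561,\ 232,\ 67,\ 12,\ 1.
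\end{array}
\]

(b) If $\rho_{r+1+j}\geq2j+2$, then the partition $\lambda=(1^{j+1})$ contributes to \eqref{eq:main}. Hence $W^r_d$ has classes whose weight is $j$ less than their degree.

(c) For the cubic $\{\det=0\}\subset\mathbb P^8$ all the $\nu_s$ vanish, and
\[
\mc P=(1+q^2+\cdots+q^{14})+q^{10}+q^{12}+zq^6.
\]
This agrees with the cohomology of the complement $\operatorname{PGL}_3$.
\end{example}

For arbitrary Chern classes the answer is given by a complex. Let $A=H^*(X)$, let $e_0,\dots,e_{n-1}$ be a basis of $\Q^n$, and consider the Hankel matrix and the $A$-modules
\begin{equation}\label{eq:M}
\mathsf H=\big(c_{\delta+1+i+j}(F-E)\big)_{0\leq i,j<n},\qquad
M^s=\big(A\oo\bw^s\Q^n\big)\big/\ker\big(\bw^s\mathsf H\big).
\end{equation}
For $I=\{i_1<\cdots<i_s\}$, the element $e_I=e_{i_1}\wedge\cdots\wedge e_{i_s}$ has degree $2|\lambda(I)|$, where $\lambda(I)=(i_s-s+1,\dots,i_2-1,i_1)$. Let $T^j$ be the span of the monomials $y^\alpha$ in $y_0,\dots,y_{k-1}$ with $|\alpha|=j$. We place $y^\alpha$ in degree $2\epsilon(\alpha)$, where
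\[
\epsilon(\alpha)=\binom{j+1}{2}+\sum_{i<k}(k-1-i)\,\alpha_i.
\]
Both $e_I$ and $y^\alpha$ are regarded as Hodge classes of their degree. The operator $\partial=\sum_{i<k}(e_i\wedge-)\oo y_i$ preserves degrees, and defines a complex
\[
\mc M^\bullet:\qquad 0\to M^k\oo T^0\to M^{k+1}\oo T^1\to\cdots\to M^n\oo T^{n-k}\to0.
\]
Under $(*)$, we let $V^s$ be the kernel of the Gysin map $H^*(G^s)\to H^*(\GG^s)$.

\begin{theorem}\label{thm:general}
Assume $(*)$. Then $V^s$ is concentrated in degree $\rho_s$ and has dimension $\nu_s$. For all $t$ and $j$, the Hodge structure $\Gr^W_tH^{t+j}(D^k)$ is isomorphic to the degree $t$ part of
\[
H^j(\mc M^\bullet)\ \oplus\ \big(V^{k+j}\oo T^j\big).
\]
\end{theorem}

The Hodge numbers of $V^s$ can be recovered from the $\chi_y$-genus of $G^s$, which Hirzebruch--Riemann--Roch computes (see also \cite{ACT}). So the theorem determines the Hodge numbers of $D^k$ as well.

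All of these results rest on a spectral sequence. Its first differential is built from operators $\psi_i:H_c^*(G^s)\to H_c^*(G^{s+1})$, defined in Section~\ref{sec:res} by flag correspondences. Operators of this kind, and their Clifford relations, appear in \cite{JLZ,JZ}, following work of Xiao on ordinary Grassmannians.

\begin{theorem}\label{thm:ss}
For any map $\phi$ on any quasi-projective variety $X$, there is a spectral sequence of mixed Hodge structures
\[
E_1^{j,t}=\big(H^*_c(G^{k+j})\oo T^j\big)^t\ \Longrightarrow\ H_c^{t+j}(D^k),\qquad d_1=\sum_{i<k}\psi_i\oo y_i.
\]
If $H^t_c(G^s)$ is pure of weight $t$ for all $t$ and all $s\geq k$, then it degenerates at $E_2$, and $E_2^{j,t}=\Gr^W_tH_c^{t+j}(D^k)$.
\end{theorem}

This applies for instance to $W^r_d(C)$ for every curve $C$. On the space of matrices $d_1$ vanishes, and we recover \cite[Theorem~1.1(a)]{LR}; see Section~\ref{sec:affine}.

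\medskip
\noindent{\bf Proof strategy.} The argument has four steps.
\begin{enumerate}
\item The direct images of the constant sheaves on $G^k,G^{k+1},\dots$ form a complex whose stalks are strands of Koszul complexes. On a universal family, a parity argument shows that it resolves the constant sheaf of $D^k$. This gives Theorem~\ref{thm:ss}.
\item Under $(*)$, the Lefschetz theorem of Fulton and Lazarsfeld gives $H^*(G^s)=M^s\oplus V^s$. The operators $\psi_i$ act by wedge products on $M^s$ and by zero on $V^s$. This gives Theorem~\ref{thm:general}.
\item If the Chern classes are multiples of powers of $\theta$, then hard Lefschetz lets us diagonalize $\mathsf H$ by a triangular change of basis.
\item In the new basis $\mc M^\bullet$ splits into cubes of quotients of $A$, whose cohomology we find directly. This gives Theorems~\ref{thm:closed} and~\ref{thm:BN}.
\end{enumerate}

\medskip
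\noindent{\bf Organization.} Section~\ref{sec:prelim} collects facts about Grassmann bundles and mixed Hodge modules. Step (1) is carried out in Section~\ref{sec:res}, step (2) in Section~\ref{sec:ample}, and steps (3) and (4) in Section~\ref{sec:closed}. Section~\ref{sec:BN} treats the Brill--Noether loci.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cohomology of Grassmann bundles}

Let $p:\GG^s\to X$ be the projection, let $\xi_1,\dots,\xi_s$ be the Chern roots of $\mc S^*$, and put $\Delta=\prod_{a<b}(\xi_b-\xi_a)$. The Schur classes $\det(\xi_a^{i_b})/\Delta$, for $I=\{i_1<\cdots<i_s\}\subseteq\{0,\dots,n-1\}$, form an $A$-basis of $H^*(\GG^s)$. Denoting them by $e_I$, we identify
\[
H^*(\GG^s)=A\oo\bw^s\Q^n,\qquad 1=e_0\wedge\cdots\wedge e_{s-1}.
\]
If $\eta_1,\dots,\eta_n$ are the Chern roots of $E^*$ and $f$ is symmetric, the classical Gysin formula reads
\begin{equation}\label{eq:gysin}
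p_*f(\xi)=\sum_{|J|=s}\frac{f(\eta_a:a\in J)}{\prod_{a\in J,\,b\notin J}(\eta_a-\eta_b)}.
\end{equation}

Let $\mathbb F$ be the bundle of flags $\mc S\subset\mc S'\subseteq E$ of ranks $s$ and $s+1$. It has projections $p_1:\mathbb F\to\GG^s$ and $p_2:\mathbb F\to\GG^{s+1}$, and we set $\zeta=c_1((\mc S'/\mc S)^*)$. Define an $A$-linear functional $\mc L$ on power series in one variable by $\mc L(\xi^i)=c_{\delta+1+i}(F-E)$. Expanding both determinants gives Andr\'eief's identity
\begin{equation}\label{eq:andreief}
\frac1{s!}\,\mc L^{\oo s}\Big(\det\big(f_i(\xi_a)\big)\det\big(h_j(\xi_a)\big)\Big)=\det\big(\mc L(f_ih_j)\big).
\end{equation}

\begin{lemma}\label{lem:gysin}
{\upshape(a)} For $0\leq i<n$ and $u\in H^*(\GG^s)$, we have $p_{2*}(\zeta^i\cdot p_1^*u)=e_i\wedge u$.

{\upshape(b)} For symmetric $f$, we have
\[
p_*\big(f\cdot c_{sm}(\mc S^*\oo F)\big)=\frac{(-1)^{\binom s2}}{s!}\,\mc L^{\oo s}(f\Delta^2).
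\]
For $f=e_I\cdot e_J$ this equals $(-1)^{\binom s2}\det(\mathsf H_{ij})_{i\in I,\,j\in J}$.
\end{lemma}

\begin{proof}
(a) The map $p_2$ is the bundle of lines in $\mc S'^*$. Let $\xi_1,\dots,\xi_{s+1}$ be the Chern roots of $\mc S'^*$. By \eqref{eq:gysin},
\[
p_{2*}(\zeta^i\cdot p_1^*e_I)=\sum_a\frac{\xi_a^i\cdot e_I(\xi_b:b\neq a)}{\prod_{b\neq a}(\xi_b-\xi_a)}.
\]
Multiplied by the Vandermonde determinant in $s+1$ variables, this is the expansion of $\det(\xi_a^i,\xi_a^{i_1},\dots,\xi_a^{i_s})$ along its first column.

(b) For $s=1$ this follows from $p_*\xi^{n-1+l}=c_l(-E)$. In general, compare \eqref{eq:gysin} with the $s$-fold product of the case $s=1$: the factor $\Delta^2$ kills the terms with repeated roots. The last assertion is \eqref{eq:andreief}.
\end{proof}

\subsection{Mixed Hodge modules and parity}

We work in Saito's category $D^b\MHM$ \cite{Saito}, with its six operations and proper base change. We write $\Q$ for the constant object, and $K\langle a\rangle=K[2a](a)$. Chern classes of line bundles and trace maps of projective bundles are morphisms in this category. We write $\Hom_{\MHM}$ for morphisms in $D^b\MHM$, and $\Hom$ for morphisms of the underlying constructible complexes. Since polarizable mixed Hodge structures have no $\operatorname{Ext}^2$, there is an exact sequence
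\begin{equation}\label{eq:hom}
0\to\operatorname{Ext}^1\big(\Q,\Hom(K,P[-1])\big)\to\Hom_{\MHM}(K,P)\to\Hom(K,P).
\end{equation}

Suppose that a variety is filtered by closed subvarieties, with strata $i_a:O_a\hookrightarrow\mc X$ that are smooth, connected, and without odd cohomology. Following \cite{JMW}, we call $K$ \emph{$*$-even} if the cohomology sheaves of every $i_a^*K$ are constant and vanish in odd degrees. We define \emph{$!$-even} in the same way with $i_a^!$.

\begin{lemma}\label{lem:parity}
If $K$ is $*$-even and $P$ is $!$-even, then $\Hom(K,P[l])=0$ for odd $l$, and $\Hom_{\MHM}(K,P)\to\Hom(K,P)$ is injective.
\end{lemma}

\begin{proof}
The object $K$ is an iterated extension of the objects $i_{a!}i_a^*K$. By adjunction it suffices to show that $\Hom(i_a^*K,i_a^!P[l])=0$. Truncating both complexes reduces this to $H^{\rm odd}(O_a)=0$. The second claim follows from \eqref{eq:hom}.
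\end{proof}

\section{A resolution of the constant sheaf}\label{sec:res}

In this section $X$ is quasi-projective and $\phi$ is arbitrary. Let $\pi_s:G^s\to X$ be the projection. The variety $Y=p_2^{-1}(G^{s+1})\subseteq\mathbb F$ is a $\mathbb P^s$-bundle over $G^{s+1}$, and $p_1$ maps it to $G^s$. Pulling back to $Y$, multiplying by $\zeta^i$, and integrating along the fibers of $p_2$ defines a morphism
\[
\psi_i:R\pi_{s*}\Q\longrightarrow R\pi_{s+1*}\Q\langle i-s\rangle.
\]
It is compatible with arbitrary base change in $X$. We set
\[
P^j=R\pi_{k+j*}\Q\oo T^j=\bigoplus_{|\alpha|=j}R\pi_{k+j*}\Q\langle-\epsilon(\alpha)\rangle,\qquad\partial=\sum_{i<k}\psi_i\oo y_i.
\]
Multiplication by $y_i$ on $T^j$ raises $\epsilon$ by $k+j-i$, so $\partial$ is a morphism $P^j\to P^{j+1}$. Our aim is the following statement.

\begin{theorem}\label{thm:tower}
There are distinguished triangles
\[
K^j\xrightarrow{\ u_j\ }P^j\xrightarrow{\ v_j\ }K^{j+1}\xrightarrow{\ +1\ }\qquad(j\geq0)
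\]
in $D^b\MHM(X)$, with $K^0=\Q_{D^k}$, with $K^j=0$ for $j>n-k$, and with $u_{j+1}v_j=\partial$ on underlying complexes.
\end{theorem}

Theorem~\ref{thm:ss} follows at once. Applying $H^*_c(X,-)$ to the triangles gives an exact couple, and hence the spectral sequence. Under the purity assumption $E_1^{j,t}$ is pure of weight $t$. The differentials $d_l$ with $l\geq2$ change $t$, so they vanish.

\subsection{The proof of Theorem~\ref{thm:tower}}

We first pass to a universal family. Choose a very ample line bundle $L$ such that $E\oo L$ and $F\oo L$ are globally generated. Then $E$ and $F$ are pulled back from bundles $E_B$ and $F_B$ on a product $B$ of two Grassmannians and a projective space. Let $\mc X=\Grass(n,E_B\oplus F_B)$, with tautological subbundle $\mc U$, and consider the map
\[
\Phi:E_B\longrightarrow(E_B\oplus F_B)/\mc U.
\]
The graph of $-\phi$ defines a morphism $X\to\mc X$ along which $\Phi$ pulls back to $\phi$. By base change we may assume that $X=\mc X$ and $\phi=\Phi$.

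The stratum $O_a=\{\dim\ker\Phi=a\}$ is a vector bundle over
\[
\Grass(a,E_B)\times_B\Grass(n-a,F_B),
\]
via $\mc U\mapsto(\mc U\cap E_B,\ \text{image of }\mc U\text{ in }F_B)$. So it has no odd cohomology, and Lemma~\ref{lem:parity} applies. Over $O_a$, the map $\pi_s$ is the Grassmann bundle of $s$-planes in $\ker\Phi$, so $R\pi_{s*}\Q$ is $*$-even. Moreover $G^s$ is a Grassmann bundle over $\Grass(s,E_B)$, hence smooth and projective. Thus $R\pi_{s*}\Q$ is Verdier self-dual up to an even shift, and so it is also $!$-even. The same holds for each $P^j$.

\begin{lemma}\label{lem:exact}
We have $\partial^2=0$, and the sequence
\[
0\to\Q_{D^k}\to P^0\to P^1\to\cdots\to P^{n-k}\to0
\]
is exact on the cohomology of every stalk.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parity}, we may check that $\partial^2=0$ on underlying complexes. Let $Y'$ be the variety of flags $S\subset S'\subset S''\subseteq\ker\Phi$ of dimensions $s,s+1,s+2$. Let $\zeta_1,\zeta_2$ be the first Chern classes of $(S'/S)^*$ and $(S''/S')^*$. By base change for the trace map, $\psi_i\psi_{i'}$ is pullback to $Y'$, then multiplication by $\zeta_1^{i'}\zeta_2^i$, then integration over the fibers of $Y'\to G^{s+2}$. Integrating first along the $\mathbb P^1$-bundle that forgets $S'$ replaces $\zeta_1^{i'}\zeta_2^i$ by
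\[
\pm\frac{\zeta_1^{i'}\zeta_2^{i}-\zeta_1^{i}\zeta_2^{i'}}{\zeta_1-\zeta_2},
\]
which is antisymmetric in $i$ and $i'$. So the $\psi_i$ anticommute, and $\partial^2=0$.

Now take a point of $O_a$. If $a<k$, all the stalks vanish. If $a\geq k$, we apply Lemma~\ref{lem:gysin}(a) to the vector space $\ker\Phi$. It identifies the stalk cohomology of $P^j$ with $\bigwedge^{k+j}\Q^a\oo T^j$, and $\partial$ with $\sum_{i<k}(e_i\wedge-)\oo y_i$.

The complex $\bigwedge^\bullet\Q^a\oo\Q[y_0,\dots,y_{k-1}]$ is the tensor product of the Koszul complex of the $y_i$ with $\bigwedge^\bullet\langle e_k,\dots,e_{a-1}\rangle$. Its cohomology is therefore $e_0\wedge\cdots\wedge e_{k-1}\wedge\bigwedge^\bullet\langle e_k,\dots,e_{a-1}\rangle$, in $y$-degree zero. Our complex is the strand in which the exterior degree exceeds the $y$-degree by $k$. Its only cohomology is the line spanned by $e_0\wedge\cdots\wedge e_{k-1}=1$.
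\end{proof}

We construct by induction $*$-even objects $K^j$ and maps $u_j:K^j\to P^j$ with two properties:
\begin{itemize}
\item[(i)] $\partial u_j=0$;
\item[(ii)] on stalk cohomology, $u_j$ is injective with image $\ker\partial$.
\end{itemize}
Let $u_0:\Q_{D^k}\to P^0$ be the adjunction map. Property (ii) is part of Lemma~\ref{lem:exact}. The group $\Hom(\Q_{D^k},P^1)$ is a sum of cohomology groups of $G^{k+1}$ in negative degrees, so (i) follows from Lemma~\ref{lem:parity}.

Given $u_j$, let $v_j:P^j\to K^{j+1}$ be its cone. By (ii), the cohomology sheaves of $K^{j+1}$ are the cokernels of the maps induced by $u_j$. So $K^{j+1}$ is $*$-even. By (i), there is a map $u_{j+1}:K^{j+1}\to P^{j+1}$ with $u_{j+1}v_j=\partial$, and it satisfies (ii) by Lemma~\ref{lem:exact}.

Since $\partial u_{j+1}v_j=\partial^2=0$, the map $\partial u_{j+1}$ factors through a map $K^j[1]\to P^{j+2}$. By Lemma~\ref{lem:parity}, the latter vanishes on underlying complexes. So does $\partial u_{j+1}$, and a second application of the lemma gives (i).

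Finally, for $j>n-k$ we have $P^j=0$, so $K^j=0$ by (ii). \qed

\subsection{Comparison with affine determinantal varieties}\label{sec:affine}

Let $X=\Hom(\C^n,\C^m)$ with its tautological map. Then $G^s$ is the vector bundle $\Hom(\C^n/\mc S,\C^m)$ over $\Grass(s,n)$, so $H_c^*(G^s)$ is pure. On $\mathbb F$, restricting the Thom class of this bundle to the subbundle $\Hom(\C^n/\mc S',\C^m)$ produces the Euler class $\zeta^m$ of the quotient. This class is zero, because $\zeta^n=0$ and $m\geq n$. So $d_1=0$, and Theorem~\ref{thm:ss} gives
\[
\sum_t\dim H^t_c(D^k)\,q^t=\sum_{j=0}^{n-k}q^{2m(n-k-j)+j(j+2)}\binom{n}{k+j}_{q^2}\binom{k-1+j}{j}_{q^2}.
\]
Borel--Moore homology is dual to $H^*_c$, so this is \cite[Theorem~1.1(a)]{LR} for matrices of rank at most $n-k$.

\section{The case of ample bundles}\label{sec:ample}

In this section we assume $(*)$ and prove Theorem~\ref{thm:general}. We write $\iota$ for each inclusion $G^s\hookrightarrow\GG^s$.

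\subsection{The proof of Theorem~\ref{thm:general}}

The first result is due to Fulton and Lazarsfeld \cite{FL} (see also \cite{Deb}). We include a short proof.

\begin{proposition}\label{prop:FL}
The map $\iota^*:H^t(\GG^s)\to H^t(G^s)$ is bijective for $t<\rho_s$ and injective for $t=\rho_s$.
\end{proposition}

\begin{proof}
Let $U=\{\eta\in\Hom(F_x,E_x):x\in X,\ \operatorname{tr}(\eta\phi_x)=1\}$. It is the complement of an ample divisor in the bundle of lines in $\Hom(F,E)$, so it is affine. Let $\widetilde U$ be the variety of pairs $(S,\eta)\in\GG^s\times_XU$ with $\operatorname{im}\eta\subseteq S$. It is a bundle of affine spaces over $\GG^s\setminus G^s$, of total dimension $a=N+s(m+n-s)-1$.

The locus $U_l\subseteq U$ where $\eta$ has rank $l\leq s$ has dimension at most $N+l(m+n-l)-1$. Over it, the fibers of the proper map $f:\widetilde U\to U$ have dimension $(s-l)(n-s)$. As $m\geq n$, we get
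\[
a-\dim U_l\geq(s-l)(m+n-s-l)\geq2(s-l)(n-s).
\]
So the support of $R^if_*\Q$ has dimension at most $a-i$. By Artin vanishing and the Leray spectral sequence, $H^t(\GG^s\setminus G^s)=H^t(\widetilde U)=0$ for $t>a$. By Poincar\'e duality, $H^t_c(\GG^s\setminus G^s)=0$ for $t<2\dim\GG^s-a=\rho_s+1$.
\end{proof}

\begin{lemma}\label{lem:split}
The intersection form of $G^s$ is nondegenerate on the image of $\iota^*$, and this image is $M^s$. We have $H^*(G^s)=M^s\oplus V^s$, where $V^s$ lies in degree $\rho_s$ and has dimension $\nu_s$.
\end{lemma}

\begin{proof}
Let $\omega$ be an ample class on $\GG^s$. By Proposition~\ref{prop:FL} and hard Lefschetz, the image of $\iota^*$ contains $H^t(G^s)$ for $t\neq\rho_s$, as well as $\omega H^{\rho_s-2}(G^s)$. In degree $\rho_s$ it is thus the sum of $\omega H^{\rho_s-2}(G^s)$ and a Hodge substructure of the primitive cohomology. By the Hodge--Riemann relations, the intersection form is nondegenerate on the image. The orthogonal complement is $\ker\iota_*=V^s$, and it lies in degree $\rho_s$.

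It follows that $\iota^*u=0$ if and only if $\int_{\GG^s}u\cdot u'\cdot c_{sm}(\mc S^*\oo F)=0$ for all $u'$. By Lemma~\ref{lem:gysin}(b) and Poincar\'e duality on $X$, this means that $u\in\ker\bigwedge^s\mathsf H$. So the image is $M^s$.

The Poincar\'e polynomial of $M^s$ is symmetric about degree $\rho_s$, and it agrees with that of $\GG^s$ up to this degree. Hence it equals $\sum_{\lambda\subseteq s\times(n-s)}q^{2|\lambda|}Q_{\rho_s-2|\lambda|}$. Comparing Euler characteristics gives $\dim V^s=\nu_s$.
\end{proof}

\begin{lemma}\label{lem:psi}
For $0\leq i<n$, the map $\psi_i:H^*(G^s)\to H^*(G^{s+1})$ restricts to $e_i\wedge-:M^s\to M^{s+1}$, and it vanishes on $V^s$.
\end{lemma}

\begin{proof}
Since $Y\to G^{s+1}$ is a base change of $p_2$, the first claim follows from Lemma~\ref{lem:gysin}(a).

For the second we may assume that $G^{s+1}\neq\emptyset$. The variety $Y$ is the zero scheme of a section of $(\mc S'/\mc S)^*\oo F$ on the smooth variety $p_1^{-1}(G^s)$. It is smooth of dimension $\rho_{s+1}+s=(\rho_s+n-s-1)-m$. So its class is the top Chern class $c$ of this bundle, and
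\[
\iota_*\psi_i(x)=p_{2*}\big(\zeta^i\cdot c\cdot p_1^*\iota_*x\big)\qquad\text{for }x\in H^*(G^s).
\]
Therefore $\psi_i(V^s)\subseteq V^{s+1}$. But $\psi_i(V^s)$ lies in degree
\[
\rho_s+2i-2s=\rho_{s+1}+\delta+1+2i>\rho_{s+1},
\]
where $V^{s+1}$ is zero.
\end{proof}

The varieties $G^s$ are smooth and projective, so Theorem~\ref{thm:ss} identifies $\Gr^W_tH^{t+j}(D^k)$ with $E_2^{j,t}$. By Lemmas~\ref{lem:split} and~\ref{lem:psi}, the complex $(E_1,d_1)$ is the direct sum of $\mc M^\bullet$ and of the complex $V^{k+\bullet}\oo T^\bullet$ with zero differential. This proves Theorem~\ref{thm:general}. \qed

\subsection{Euler characteristics}

Formulas for $\chi(G^s)$ go back to Parusi\'nski and Pragacz \cite{PP}. The following form suits our purposes.

\begin{proposition}\label{prop:euler}
For $i,j\geq0$, put
\[
\kappa_{ij}=\mc L\Big(\xi^j\sum_{l\geq0}c_l(E-F)\,(1+\xi)^{-i-1-\delta-l}\Big).
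\]
Then $\chi(G^s)=\int_Xc(T_X)\cdot\sum_I\det(\kappa_{ij})_{i,j\in I}$, where $I$ runs over the $s$-element sets of nonnegative integers.
\end{proposition}

\begin{proof}
The sum is finite, because $\kappa_{ij}$ has no terms of codimension below $j+\delta+1$. Let $h(\xi)=\sum_lc_l(E-F)(1+\xi)^{-\delta-l}$. The tangent bundle of $G^s$ has class $T_X+\mc S^*\oo(E-F)-\mc S^*\oo\mc S$, so
\[
c(T_{G^s})=c(T_X)\cdot\frac{\prod_ah(\xi_a)}{\prod_{a,b}(1+\xi_a-\xi_b)}.
\]
By Cauchy's determinant formula,
\[
\frac{(-1)^{\binom s2}\Delta^2}{\prod_{a,b}(1+\xi_a-\xi_b)}=\det\Big(\frac1{1+\xi_a-\xi_b}\Big).
\]
Expanding the entries as $\sum_i(1+\xi_a)^{-i-1}\xi_b^i$ and using the Cauchy--Binet formula, this becomes
\[
\sum_I\det\big((1+\xi_a)^{-i-1}\big)_{i\in I}\cdot\det\big(\xi_b^j\big)_{j\in I}.
\]
Now apply Lemma~\ref{lem:gysin}(b) and \eqref{eq:andreief}.
\end{proof}

\section{The closed formula}\label{sec:closed}

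In this section we assume $(*)$, and we suppose that $c_i(F-E)=\gamma_i\theta^i$ with $\gamma_i\in\Q$ and $\theta$ ample. We put
\[
w_i=\delta+1+2i,\qquad w(I)=\sum_{i\in I}w_i,\qquad A_w=A/\Ann(\theta^w).
\]
Let $v(I)$ be the least nonnegative integer that is not in $I$. Let $T^j_v\subseteq T^j$ be the span of the monomials in $y_v,\dots,y_{k-1}$. We prove the following result, which refines Theorem~\ref{thm:closed} to the level of Hodge structures.

\begin{theorem}\label{thm:cubes}
As a graded Hodge structure, $H^j(\mc M^\bullet)$ is isomorphic to
\[
\bigoplus_{\substack{I\subseteq\{0,\dots,n-1\}\\|I|=k+j,\ v(I)<k}}\ker\big(A_{w(I)}\to A_{w(I)+w_{v(I)}}\big)\,e_I\oo T^j_{v(I)},
\]
with one further summand $A_{k(k+\delta)}$ when $j=0$. The maps are the natural surjections.
\end{theorem}

\subsection{Diagonalizing the Hankel matrix}

\begin{lemma}\label{lem:minors}
If $0\leq a<n$ and $w_a\leq N$, then the matrix $\Gamma_a=(\gamma_{\delta+1+i+j})_{0\leq i,j\leq a}$ is nonsingular.
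\end{lemma}

\begin{proof}
The hypothesis says that $2a\leq\rho_1$. The map $G^1\to D^1$ is semismall: its fibers over $D^s\setminus D^{s+1}$ have dimension $s-1$, and $\rho_s+2(s-1)\leq\rho_1$. By \cite[Theorem~2.3.1]{dCM}, the pullback of an ample class along a semismall map from a smooth projective variety satisfies hard Lefschetz. So $\theta$ satisfies hard Lefschetz on $G^1$.

It follows that the form $\beta(u,u')=\int_{G^1}\theta^{\rho_1-2a}uu'$ is nondegenerate on
\[
H^{2a}(\GG^1)=\bigoplus_{i=0}^aH^{2a-2i}(X)\,\xi^i.
\]
Here we use Proposition~\ref{prop:FL}, and also Lemma~\ref{lem:split} when $2a=\rho_1$. By Lemma~\ref{lem:gysin}(b),
\[
\beta(x\xi^i,x'\xi^j)=\gamma_{\delta+1+i+j}\int_X\theta^{N-2a+i+j}xx'.
\]
Write $H^{2l}(X)=\Q\theta^l\oplus H_0^{2l}$, where $H^{2l}_0=\{x:\int_X\theta^{N-l}x=0\}$. The span of the classes $\theta^{a-i}\xi^i$ is orthogonal to its complement $\bigoplus_jH_0^{2a-2j}\xi^j$. So $\beta$ is nondegenerate on this span, where its matrix is $\big(\int_X\theta^N\big)\cdot\Gamma_a$.
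\end{proof}

Let $n'$ be the number of indices $0\leq a<n$ with $w_a\leq N$. By Lemma~\ref{lem:minors} and Gaussian elimination, there is an upper unitriangular rational matrix $\tau$ such that
\[
\tau^{\mathsf T}\,\Gamma_{n-1}\,\tau=\operatorname{diag}(\mu_0,\dots,\mu_{n'-1})\oplus\Gamma',\qquad\mu_i\neq0.
\]
Put $e'_j=\sum_{i\leq j}\tau_{ij}\theta^{j-i}e_i$. In this $A$-basis, the symmetric form $\mathsf H$ has entries $(\tau^{\mathsf T}\Gamma_{n-1}\tau)_{ij}\,\theta^{\delta+1+i+j}$. The entries with $i,j\geq n'$ vanish, since then $\delta+1+i+j>N$. Setting $\mu_i=1$ for $i\geq n'$, we find that $\mathsf H$ becomes $\operatorname{diag}(\mu_i\theta^{w_i})$. Hence
\begin{equation}\label{eq:diag}
M^s=\bigoplus_{|I|=s}A_{w(I)}\,e'_I.
\end{equation}

Define new variables $y'_l$ by $y_i=\sum_{i\leq l<k}\tau_{il}\theta^{l-i}y'_l$. This substitution is invertible over $\Q[\theta]$ and preserves degrees. Since $\tau$ is triangular, we have
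\[
\sum_{i<k}e_i\oo y_i=\sum_{i<k}e'_i\oo y'_i.
\]
So $\partial$ has the same form in the new bases, and we drop the primes.

\subsection{The proof of Theorem~\ref{thm:cubes}}

The cancellation below is the one used for shifted simplicial complexes by Bj\"orner and Kalai \cite{BK}.

Give $A_{w(I)}e_I\oo y^\alpha$ the multidegree $\beta=\mathbf 1_I-\alpha\in\mathbb Z^n$, where $\mathbf 1_I$ is the indicator vector of $I$ and $\alpha_i=0$ for $i\geq k$. The differential preserves $\beta$. The multidegrees that occur are those with $\sum_i\beta_i=k$, with $\beta_i\leq1$ for all $i$, and with $\beta_i\geq0$ for $i\geq k$. Fix one of them, and put
\[
I_0=\{i:\beta_i=1\},\qquad J_0=\{i<k:\beta_i\leq0\}.
\]
By \eqref{eq:diag}, the summand of $\mc M^\bullet$ of multidegree $\beta$ is the cube
\[
\bigoplus_{J\subseteq J_0}A_{w(I_0\cup J)}.
\]
Its differential is the signed sum of the natural surjections from the term $J$ to the terms $J\cup\{i\}$.

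If $J_0=\emptyset$, then $I_0=\{0,\dots,k-1\}$. The cube consists of the single term $A_{k(k+\delta)}$, with $j=0$.

Otherwise let $v=\min J_0$, and consider
\[
Z=\bigoplus_{J\subseteq J_0\setminus\{v\}}\ker\big(A_{w(I_0\cup J)}\to A_{w(I_0\cup J)+w_v}\big).
\]
Since $w_i\geq w_v$ for all $i\in J_0$, the differential vanishes on $Z$. In the quotient of the cube by $Z$, every map from a term $J\not\ni v$ to the term $J\cup\{v\}$ is an isomorphism. So the quotient is acyclic, and the cohomology of the cube is $Z$.

It remains to list the pairs $(I,\alpha)$ that index the summands of the various spaces $Z$. For such a pair we have $v\notin I$, while $\beta_i=1$ for $i<v$. This says that $v=v(I)<k$ and that $\alpha_i=0$ for $i<v$. Conversely, any pair with these properties and with $|I|=k+|\alpha|$ has $\min J_0=v$, so it occurs. All the decompositions used are compatible with Hodge structures, since $\theta$ is a Hodge class. \qed

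\subsection{The proof of Theorem~\ref{thm:closed}}

By hard Lefschetz on $X$, the Poincar\'e polynomial of $A_w$ is $Q_{N-w}$. For $|I|=s=k+j$ and $\lambda=\lambda(I)$, we have
\[
N-w(I)=\rho_s-2|\lambda|,\qquad v(I)=s-\ell(\lambda).
\]
Thus $v(I)<k$ if and only if $\ell(\lambda)>j$, and $w_{v(I)}=\delta+1+2(s-\ell(\lambda))$.

The Poincar\'e polynomial of $T^j_v$ is $q^{j(j+1)}\binom{s-1-v}{j}_{q^2}$. For $v=v(I)$ the binomial is $\binom{\ell(\lambda)-1}{j}_{q^2}$, and for $T^j=T^j_0$ it is $\binom{s-1}{j}_{q^2}$. Substituting these into Theorems~\ref{thm:general} and~\ref{thm:cubes} gives \eqref{eq:main}. \qed

\section{The case of Brill--Noether loci}\label{sec:BN}

We now prove Theorem~\ref{thm:BN}. Let $X=\operatorname{Pic}^d(C)$, and let $\theta$ be the class of the theta divisor. Choose an effective divisor $Z$ on $C$ of degree $m\geq2g-1-d$. A Poincar\'e bundle, normalized at a point of $C$, yields a map $\phi:E\to F$ whose fiber at $L$ is the evaluation map
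\[
H^0(C,L(Z))\longrightarrow H^0(C,L(Z)|_Z).
\]
Its kernel is $H^0(C,L)$. We have $n=m+d+1-g$, which takes every value $n\geq g$ as $m$ varies, and $\delta=g-1-d$. Moreover $D^s=W^{s-1}_d(C)$ and $G^s=G^{s-1}_d(C)$.

We use three classical facts.
\begin{itemize}
\item The bundle $\Hom(E,F)$ is ample \cite{FL}, \cite[Chapter~VII]{ACGH}.
\item We have $c(F-E)=e^\theta$ and $\int_X\theta^g=g!$ \cite[Chapters~I and~VII]{ACGH}.
\item If all the Petri maps of $C$ are injective, then each scheme $G^{s-1}_d(C)$ is empty or smooth of dimension $\rho_s$ \cite[Chapter~IV]{ACGH}. This holds for a general curve \cite{Gie}.
\end{itemize}
So $(*)$ is satisfied, and Theorem~\ref{thm:closed} applies with $b_i=\binom{2g}i$.

It remains to evaluate Proposition~\ref{prop:euler}. We have $c(T_X)=1$ and $\mc L(f)=\operatorname{Res}_{\xi=0}\,\xi^\delta e^{\theta/\xi}f(\xi)\,d\xi$. Also $\sum_lc_l(E-F)(1+\xi)^{-l}=e^{-\theta/(1+\xi)}$. Therefore
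\begin{align*}
\kappa_{ij}&=\operatorname{Res}_{\xi=0}\ \xi^{j+\delta}(1+\xi)^{-i-1-\delta}\exp\Big(\frac{\theta}{\xi(1+\xi)}\Big)\,d\xi\\
&=\sum_{l\geq j+\delta+1}\binom{-i-1-\delta-l}{l-j-\delta-1}\frac{\theta^l}{l!}.
\end{align*}
The identity $\binom{-a}{b}=(-1)^b\binom{a+b-1}{b}$ turns this into the formula stated in Theorem~\ref{thm:BN}. \qed

\end{document}
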